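\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoI}{Theorem}
\newtheorem{propI}[theoI]{Proposition}
\newtheorem{assum}{Assumption}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\logit}{logit}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[SIS model with arbitrary infectious periods]{Global dynamics of the
metapopulation SIS model with arbitrary infectious periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

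\begin{abstract}
We study the SIS epidemic with finitely or infinitely many groups, when the
infectious period has an arbitrary group-dependent distribution with finite
mean. The dynamics is no longer order preserving. We prove that the epidemic
still converges to an equilibrium, which is the same as for exponential periods
with the same means. This removes the Markov assumption from the threshold
theorem of Lajmanovich and Yorke, and from the description of the basins of
attraction by Delmas, Lefki and Zitt. The proof rests on a new inequality: the
ratio between the upper and lower limits of the prevalence in a group is at most
the same ratio for the force of infection.

By a related argument, the positive periodic solution of the seasonal model of
Cooke and Kaplan is unique and globally attractive. With two groups, the
seasonal model can be chaotic.
\end{abstract}

\maketitle

\section{Introduction}

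\subsection{The model and earlier work}

In an SIS epidemic, recovery confers no immunity. Suppose that each individual
carries a fixed \emph{feature} $x$ in a measure space
$(\Omega,\mathcal G,\mu)$, and write $u(t,x)\in[0,1]$ for the prevalence at time
$t$ in the group with feature $x$. The classical model is:
\begin{equation}\label{eq:markov}
u'=\varphi(u)\,Tu-\gamma u,
\qquad\text{where}\qquad
Tf(x)=\int_\Omega k(x,x')f(x')\,\mu(\rd x').
\end{equation}
Here $k\geq0$ is the transmission kernel, $Tu$ is the \emph{force of infection},
$\gamma$ is the recovery rate, and $\varphi(u)=1-u$ under the law of mass action.

Lajmanovich and Yorke~\cite{LY} proved the basic theorem on this model, for
finitely many groups, irreducible $T$ and mass action. If the basic reproduction
number $R_0$ is at most~$1$, the epidemic dies out. Otherwise every non-zero
solution converges to the unique endemic equilibrium. Infinite-dimensional
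versions are due to Thieme~\cite{Th} and to Delmas, Dronnier and
Zitt~\cite{DDZ}. Delmas, Lefki and Zitt~\cite{DLZ} then found all the equilibria
and their basins of attraction, for reducible $T$ and decreasing $\varphi$.

The term $-\gamma u$ in~\eqref{eq:markov} means that infectious periods are
exponentially distributed, which is a poor description of most infections. Let
instead $P(s,x)$ be the probability that an infection in group $x$ lasts longer
than $s$. The model becomes:
\begin{equation}\label{eq:sis}
u(t,x)=h(t,x)+\int_0^tP(t-s,x)\,b(s,x)\,\rd s,
\qquad b(s)=\varphi(u(s))\,Tu(s).
\end{equation}
The function $b$ is the incidence. The initial condition $h(t,x)$ is the fraction
of group $x$ which is infected at time $0$ and has not recovered by time $t$. We
denote the mean infectious period by:
\[
m(x)=\frac1{\gamma(x)}=\int_0^\infty P(s,x)\,\rd s .
\]
For $P(t)=\e^{-\gamma t}$ and $h(t)=\e^{-\gamma t}h(0)$, we get
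back~\eqref{eq:markov}. Let $\Delta$ denote the set of measurable maps from
$\Omega$ to $[0,1]$. An \emph{equilibrium} is a function $g\in\Delta$ such that:
\begin{equation}\label{eq:equi}
\gamma g=\varphi(g)\,Tg.
\end{equation}
It is the constant solution of~\eqref{eq:sis} with initial condition
$h_g(t)=\gamma g\int_t^\infty P(s)\,\rd s$.

Equilibria thus depend on $P$ only through its mean, a fact known for networks,
see~\cite{CBV}. The question is whether they still attract the solutions, or
whether the delays can sustain oscillations. With a single group,
\eqref{eq:sis} is a scalar Volterra equation. Its study goes back to Cooke and
Yorke~\cite{CY}, and it is the large population limit of a non-Markovian
stochastic epidemic~\cite{PP}. Nakata and R\"ost~\cite{NR} proved the global
stability of the endemic equilibrium for one group, which settled the non-fatal
case of a conjecture of Hethcote and van den Driessche~\cite{HD}. With several
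groups, Lyapunov functionals are available when the recovered do not become
susceptible again, see for example~\cite{LSW}. For an SIS model with infection
age on a network, Chen, Small, Tao and Fu~\cite{CSTF} obtain the global stability
of the endemic equilibrium when the recovery rate is constant. As far as we know,
the general question was open even for finitely many groups with deterministic
infectious periods. We answer it for all distributions with finite mean.

\subsection{A first look at the finite setting}\label{sec:finite}

The proofs in~\cite{DDZ,DLZ} use that~\eqref{eq:markov} preserves the order. This
is false for~\eqref{eq:sis}. To see why, take a healthy group with a
deterministic infectious period and $\varphi(u)=1-u$. Expose it during two short
episodes, less than one period apart, with cumulated forces of infection $a_1$
and $a_2$. Once those infected in the first episode have recovered, the
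prevalence is $\e^{-a_1}(1-\e^{-a_2})$, which is \emph{decreasing} in $a_1$.

What remains true is that a group never amplifies relative oscillations. Let
$\uu$ and $\ou$ be the lower and upper limits of $u(t)$ as $t\to\infty$. We shall
prove that:
\begin{equation}\label{eq:taste}
\frac{\ou(x)}{\uu(x)}<\frac{T\ou(x)}{T\uu(x)}
\qquad\text{whenever}\quad T\uu(x)>0\ \text{ and }\ \uu(x)<\ou(x).
\end{equation}
Suppose that $\Omega$ is finite and that the epidemic persists in every group, so
that $\uu$ and $T\uu$ are positive. The right-hand side of~\eqref{eq:taste} is a
weighted average of the values of $\ou/\uu$. So the strict inequality cannot hold
where $\ou/\uu$ is maximal. This maximum is therefore $1$, and the solution
converges. In the general case, a comparison of spectral radii replaces the
maximum.

\subsection{Assumptions and main results}

By a \emph{survival function} we mean a right-continuous non-increasing function
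on $\R_+$ which is integrable and equal to $1$ at $0$.

\begin{assum}\label{as:1}
The measure $\mu$ is finite and non-zero. The function $P$ is measurable, each
$P(\cdot,x)$ is a survival function, and $\gamma=1/m$ is bounded. The kernel
$k\geq 0$ is measurable and, for some $q\in(1,\infty)$:
\[
\sup_{x\in\Omega}\int_\Omega\big(k(x,x')\,m(x')\big)^q\,\mu(\rd x')<\infty .
\]
The function $\varphi$ is Lipschitz and strictly decreasing on $[0,1]$, with
$\varphi(0)=1$ and $\varphi(1)=0$.
\end{assum}

\begin{assum}\label{as:2}
The initial condition $h:\R_+\times\Omega\to[0,1]$ is measurable. Each
$h(\cdot,x)$ is right-continuous and non-increasing, tends to $0$, and has no
jump of size $1$.
\end{assum}

The conditions on $(T,\gamma,\varphi)$ are the kernel form of
\cite[Assumption~2]{DLZ}, see Remarks~1.2 and~1.3 there. Apart from its mean,
the distribution of the infectious period is unrestricted. We let $p$ be the
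conjugate exponent of $q$.

A set $A$ is \emph{invariant} if it does not infect its complement, that is, if
$T\un_A=0$ a.e.\ on $A^c$. The \emph{future} $\cf(A)$ is the smallest invariant
set containing $A$. For an invariant set $F$, let $g^*_F$ be the largest
equilibrium supported in $F$, and put $g^*=g^*_\Omega$. The number $R_0$ is the
spectral radius of $f\mapsto T(f/\gamma)$. These notions are recalled in
Section~\ref{sec:notations}.

\begin{theoI}[Longtime behavior and basins of attraction]\label{th:main}
Under Assumptions~\ref{as:1} and~\ref{as:2}, the solution of~\eqref{eq:sis}
converges at every point of $\Omega$, and its limit is the equilibrium:
\[
\lim_{t\to\infty}u(t)=g^*_F,\qquad\text{where}\quad F=\cf(\supp h(0)).
\]
The convergence also holds in $L^p$, and $Tu(t)$ converges uniformly.
\end{theoI}

For exponential periods this is \cite[Theorem~5.1]{DLZ}. The outcome of the
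epidemic thus depends only on the mean infectious periods and on which groups
are initially infected.

\begin{theoI}[Stability of the maximal equilibrium]\label{th:stab}
Let Assumption~\ref{as:1} hold. For every $\eps>0$ there is $\delta>0$ such that,
for all $h$ satisfying Assumption~\ref{as:2}:
\[
\sup_{t\geq0}\|h(t)-h_{g^*}(t)\|_p\leq\delta
\quad\Longrightarrow\quad
\sup_{t\geq0}\|u(t)-g^*\|_p\leq\eps .
\]
\end{theoI}

In particular, the Lajmanovich--Yorke theorem holds for arbitrary infectious
periods. If $R_0\leq1$, the disease-free equilibrium is globally asymptotically
stable. If $R_0>1$ and $T$ is irreducible, the unique endemic equilibrium is
stable and attracts every solution with $h(0)\neq0$.

The main tool concerns one group subject to a prescribed force of infection
$\lambda$:
\begin{equation}\label{eq:scalar}
u(t)=h(t)+\int_0^tP(t-s)\,\varphi(u(s))\,\lambda(s)\,\rd s .
\end{equation}

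\begin{theoI}[Damping of oscillations]\label{th:damp}
Let $P$ be a survival function, $\varphi$ be as in Assumption~\ref{as:1}, and
$h(t)\to0$. Let $\lambda\geq0$ be bounded and measurable, with
$\liminf_{t\to\infty}\lambda(t)>0$. Every $[0,1]$-valued solution
of~\eqref{eq:scalar} has a positive lower limit and satisfies:
\[
\frac{\limsup_{t\to\infty}u(t)}{\liminf_{t\to\infty}u(t)}
\leq
\frac{\limsup_{t\to\infty}\lambda(t)}{\liminf_{t\to\infty}\lambda(t)} .
\]
The inequality is strict unless $\lambda$ converges.
\end{theoI}

For constant $\lambda$, this is a convergence result of a classical type for
Volterra equations with monotone kernels, see Levin~\cite{Le}. In general it
resembles Birkhoff's contraction of the projective metric~\cite{Bi}, although the
map $\lambda\mapsto u$ is neither linear nor monotone. Its proof bounds the size
of \emph{every} part of the infected population, and plays each part against its
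complement.

The other tools are standard. The use of upper and lower limits, and of an
adjoint eigenfunction to prove persistence, is described in~\cite{ST}. The
comparison of spectral radii in Lemma~\ref{lem:rigid} is modeled on the proof of
\cite[Lemma~4.1]{DLZ}, and we take the classification of equilibria from that
paper.

\subsection{Model with seasonal transmission}

Consider one group, mass action, and a continuous, positive, $1$-periodic contact
rate $\beta$. The model and its limiting equation are:
\begin{align}
u(t)&=h(t)+\int_0^tP(t-s)\,\beta(s)\,u(s)(1-u(s))\,\rd s, && t\geq0,
\label{eq:season}\\
y(t)&=\int_{-\infty}^tP(t-s)\,\beta(s)\,y(s)(1-y(s))\,\rd s, && t\in\R.
\label{eq:ck}
\end{align}
Solutions take their values in $[0,1]$. For $P=\un_{[0,\tau)}$,
\eqref{eq:ck} is the equation of Cooke and Kaplan~\cite{CK}. The existence of a
positive periodic solution above a threshold is classical~\cite{CK,Sm,Nu}. The
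results on uniqueness and attractivity that we know of require a smallness
condition, or the monotonicity of the incidence, which fails for $y>1/2$. No
such restriction is needed. Let $R_0^{\rm per}$ be the spectral radius of the
operator:
\[
\mathcal Lf(t)=\int_{-\infty}^tP(t-s)\beta(s)f(s)\,\rd s
\]
on continuous $1$-periodic functions.

\begin{theoI}[Global dynamics of the Cooke--Kaplan model]\label{th:ck}
Let $P$ be a survival function, let $h$ satisfy Assumption~\ref{as:2}, and let
$u$ solve~\eqref{eq:season}.
\begin{enumerate}[(i)]
\item If $R_0^{\rm per}\leq1$, then $u(t)\to0$.
\item If $R_0^{\rm per}>1$, then~\eqref{eq:ck} has exactly one solution $y$ with
$\inf y>0$. It is $1$-periodic, and $u(t)-y(t)\to0$ whenever $h(0)>0$.
\end{enumerate}
\end{theoI}

For exponential periods, Aronsson and Mellander~\cite{AM} proved the
corresponding theorem with several groups. Hence, under mass action,
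heterogeneity, seasonality and non-exponential periods give simple dynamics when
they are combined two at a time. This fails when all three are present.

\begin{propI}[Chaos with two groups]\label{prop:chaos}
There is a model with two groups, mass action, a deterministic infectious period
and a periodic transmission matrix, with the following property. Along a family
of solutions, the prevalence in the first group, observed once per period,
follows the iterates of a continuous map of $[0,1]$ which has periodic points of
all periods and is chaotic in the sense of Li and Yorke.
\end{propI}

\subsection{Discussion on the hypotheses}

\begin{enumerate}[(i)]
\item Assumption~\ref{as:1} allows deterministic and heavy-tailed periods. It
covers the differential models with several equally infectious stages. Births and
deaths at a common rate $d(x)$ are included by multiplying $P$ and $h$ by
$\e^{-d(x)t}$.
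\item The condition on jumps only excludes $h(\cdot,x)=\un_{[0,\tau)}$ with
$\tau>0$: the whole group is infected and recovers at a single instant. It cannot
be dropped, since for one group the solution is then $u=h$, whatever $R_0$ is.
\item The absence of immunity matters. A delay between recovery and the return to
susceptibility can produce periodic solutions, already in one group~\cite{HSD}.
\item An external reservoir replaces $Tu$ by $Tu+\kappa$, with $\kappa\geq0$
bounded and measurable. As in \cite[Section~6]{DLZ}, it can be represented by an
extra feature $\mathbf r$ of unit mass. For $x\in\Omega$, take
$k(x,\mathbf r)=2\kappa(x)$ and $k(\mathbf r,x)=0$. Take also
$k(\mathbf r,\mathbf r)=1/\varphi(1/2)$ and
$P(t,\mathbf r)=2h(t,\mathbf r)=\e^{-t}$. Then $u(\cdot,\mathbf r)=1/2$, and
Theorem~\ref{th:main} gives the convergence of the model with reservoir.
\end{enumerate}

\section{Notations and preliminary results}\label{sec:notations}

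\subsection{Atoms and equilibria}

We write $\supp f=\{f\neq0\}$. Inclusions between subsets of $\Omega$, and
equalities between equilibria, are understood up to null sets. Every equilibrium
has a version which satisfies~\eqref{eq:equi} everywhere, and we use that one.
For an operator $S$ on $L^p$, we denote its spectral radius by $\rho(S)$ and put
$S_Af=\un_AS(\un_Af)$.

Under Assumption~\ref{as:1}, the operator $T_{1/\gamma}:f\mapsto T(f/\gamma)$ is
positive and compact on $L^p$, see \cite[Lemma~2.8]{DLZ}. Put
$R_0(A)=\rho((T_{1/\gamma})_A)$ and $R_0=R_0(\Omega)$. The invariant sets generate
a $\sigma$-field, whose elements are called \emph{admissible}. Its minimal
non-null elements are the \emph{atoms}, and an atom $A$ is \emph{supercritical}
if $R_0(A)>1$. This decomposition goes back to Schwartz~\cite{Sc}. The next
statement collects what we need from \cite[Section~2.4, Theorem~2.5, Lemma~2.6,
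Section~3, Proposition~4.3 and Theorem~4.8]{DLZ}.

\begin{prop}[Known facts]\label{prop:known}
Let Assumption~\ref{as:1} hold.
\begin{enumerate}[(i)]
\item\label{k:atom} An atom is irreducible. It is contained in any admissible set
which it meets with positive measure.
\item\label{k:schwartz} An admissible set $G$ with $R_0(G)>1$ contains a
supercritical atom.
\item\label{k:cw} Let $S$ be a positive compact operator on $L^p$. Then
$\rho(S_A)$ is non-decreasing in $A$. Let $v\in L^p$ be nonnegative and non-zero,
with support $A$. If $Sv=v$ on $A$, then $\rho(S_A)=1$. If $Sv>v$ on $A$, then
$\rho(S_A)>1$.
\item\label{k:equi} For each invariant set $F$, there is a largest equilibrium
$g_F^*$ supported in $F$. Its support contains all the supercritical atoms
included in $F$. Two equilibria whose supports contain the same supercritical
atoms are equal.
\end{enumerate}
\end{prop}

If $A$ is a supercritical atom, then $A\cap\{T\un_A>0\}$ is non-null and is
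invariant for $T_A$. By irreducibility:
\begin{equation}\label{eq:TA}
T\un_A>0\quad\text{a.e.\ on }A .
\end{equation}

\subsection{Solutions}

We extend $\varphi$ by $1$ on $(-\infty,0]$ and by $0$ on $[1,\infty)$, and denote
its Lipschitz constant by $K$. By H\"older's inequality, there is a constant $C$
such that $\sup_x|Tf(x)|\leq C\|f\|_p$. In particular
$\Lambda=\sup_xT\un(x)$ is finite, and $0\leq b\leq\Lambda$. The following lemma
is proved in Section~\ref{sec:exist}.

\begin{lem}[Existence and support]\label{lem:exist}
Under Assumptions~\ref{as:1} and~\ref{as:2}, Equation~\eqref{eq:sis} has a unique
measurable solution $u:\R_+\times\Omega\to[0,1]$. The function $u-h$ is
$\Lambda$-Lipschitz in time. For a.e.\ $x\notin\cf(\supp h(0))$, we have
$u(\cdot,x)=0$.
\end{lem}

In particular $u$ is right-continuous in time, so its upper and lower limits are
measurable.

\section{Oscillations in a single group}\label{sec:single}

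\subsection{Orbits}

In this section we fix a survival function $P$ with integral $m$, and two numbers
$0\leq\lambda_-\leq\lambda_+$. An \emph{orbit} is a pair $(y,w)$, with
$y:\R\to[0,1]$ and $w\in L^\infty(\R)$, such that:
\begin{equation}\label{eq:orbit}
y(t)=\int_0^\infty P(s)\,w(t-s)\,\rd s\quad\text{for all }t,
\qquad
\lambda_-\varphi(y)\leq w\leq\lambda_+\varphi(y)\quad\text{a.e.}
\end{equation}
The function $y$ is continuous, and time shifts of orbits are orbits. There is a
constant orbit, given by the root of $y=m\lambda_+\varphi(y)$.

From any sequence of orbits $(y_n,w_n)$, we can extract one along which $w_n$
converges weakly-$*$. Then $y_n$ converges pointwise, and the limit is an orbit by
dominated convergence. Hence the following extrema over all orbits are attained:
\[
y_-=\min y(0),\qquad y_+=\max y(0).
\]

\begin{lem}[Orbits bound the solutions]\label{lem:asym}
Let $u$ be a $[0,1]$-valued solution of~\eqref{eq:scalar}, with $h(t)\to0$ and
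$\lambda\geq0$ bounded. If $\lambda_-\leq\liminf\lambda$ and
$\limsup\lambda\leq\lambda_+$, then $y_-\leq\liminf u\leq\limsup u\leq y_+$.
\end{lem}

\begin{proof}
Let $t_n\to\infty$, and put $w_n=(\varphi(u)\lambda)(t_n+\cdot)$, extended by $0$
before time $-t_n$. Along a subsequence, $w_n$ converges weakly-$*$ to some $w$.
Then $u(t_n+t)$ converges for every $t$ to $y(t)=\int_0^\infty P(s)w(t-s)\,\rd s$.
By dominated convergence, $(y,w)$ is an orbit. So every limit point of $u$ at
infinity lies in $[y_-,y_+]$.
\end{proof}

Theorem~\ref{th:damp} follows from this lemma and the next result.

\begin{theo}[Range of the orbits]\label{th:range}
The following properties hold.
\begin{enumerate}[(i)]
\item\label{r:1} We have $y_+<1$ and $y_-\geq m\lambda_-\varphi(y_+)$.
\item\label{r:2} If $y_+>0$, then $y_+<m\lambda_+$.
\item\label{r:3} If $\lambda_-=\lambda_+$, then
$y_-=y_+=m\lambda_+\varphi(y_+)$.
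\item\label{r:4} If $0<\lambda_-<\lambda_+$, then $y_+/y_-<\lambda_+/\lambda_-$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Points~\ref{r:1} and~\ref{r:2}]
Take an orbit with $y(0)=y_+$. Since $P$ is non-increasing and at most $1$, we
have $y(0)\leq y(s)+\int_s^0w$ for $s\leq0$. If $y_+=1$, this gives
$1-y(s)\leq K\lambda_+\int_s^0(1-y)$. By Gr\"onwall's inequality, $y=1$ on
$(-\infty,0]$. Then $w=0$ there and $y(0)=0$, which is absurd. The lower bound on
$y_-$ holds because $w\geq\lambda_-\varphi(y_+)$ for every orbit.

If $y_+>0$, then $\lambda_+>0$. For small $s>0$, we have $\varphi(y(-s))<1$ and
$P(s)>0$. Thus $y_+<m\lambda_+$.
\end{proof}

\subsection{Cohorts and their complements}

A \emph{cohort} consists of an orbit $(y,w)$ and a measurable function $f$ on
$\R_+$ with $0\leq f\leq P$. It represents a part of the population infected at
time $0$, selected according to the age of infection. We call $\int f\in[0,m]$ its
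\emph{length}, and $\int_0^\infty f(s)w(-s)\,\rd s$ its \emph{mass}.

For $\theta\in[0,m]$, let $U(\theta)$ and $L(\theta)$ be the supremum and the
infimum of the masses of all cohorts of length $\theta$. We have:
\[
U(0)=L(0)=0,\qquad U(m)=y_+,\qquad L(m)=y_- .
\]
Interpolating $f$ linearly with $0$ or with $P$ changes its length from $\theta$
to any $\theta'$, and moves $f$ by $|\theta-\theta'|$ in $L^1$. As
$0\leq w\leq\lambda_+$, the functions $U$ and $L$ are $\lambda_+$-Lipschitz. We
set:
\[
Z(\theta)=U(\theta)+L(m-\theta).
\]

We now follow a cohort backward in time. For $r\geq0$, put:
\[
\theta_r=\int_r^\infty f(s)\,\rd s,\qquad X_r=\int_r^\infty f(s)\,w(-s)\,\rd s .
\]
Since $P$ is non-increasing, we have $f(r+\cdot)\leq P$. So the shifted orbit
$(y,w)(\cdot-r)$ carries two cohorts. The first one is $f(r+\cdot)$, with length
$\theta_r$ and mass $X_r$. The second one is $P-f(r+\cdot)$, with length
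$m-\theta_r$ and mass $y(-r)-X_r$. We call it the \emph{complement at time $-r$}.
Consequently:
\begin{equation}\label{eq:compl}
L(\theta_r)\leq X_r\leq U(\theta_r),
\qquad
X_r+L(m-\theta_r)\leq y(-r)\leq X_r+U(m-\theta_r).
\end{equation}

\begin{lem}[Differential inequalities]\label{lem:diff}
For a.e.\ $\theta\in[0,m]$, we have:
\begin{equation}\label{eq:diff}
U'(\theta)\leq\lambda_+\,\varphi(Z(\theta))
\qquad\text{and}\qquad
L'(\theta)\geq\lambda_-\,\varphi(Z(m-\theta)).
\end{equation}
\end{lem}

\begin{proof}
Let $0<\eps<\theta\leq m$ and $\eps'=\eps^2+2\lambda_+\eps$. Choose a cohort of
length $\theta$ with $X_0\geq U(\theta)-\eps^2$, and choose $r_0$ such that
$\theta_{r_0}=\theta-\eps$. For $r\leq r_0$, we have
$X_r\geq X_0-\lambda_+\eps$ and $L(m-\theta_r)\geq L(m-\theta)-\lambda_+\eps$.
Hence $y(-r)\geq Z(\theta)-\eps'$ by~\eqref{eq:compl}. As $\varphi$ is
non-increasing, we get:
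\[
U(\theta)-\eps^2\leq X_{r_0}+\int_0^{r_0}f(r)w(-r)\,\rd r
\leq U(\theta-\eps)+\eps\,\lambda_+\varphi\big(Z(\theta)-\eps'\big).
\]
Choose instead a cohort with $X_0\leq L(\theta)+\eps^2$. For $r\leq r_0$, we now
have $y(-r)\leq L(\theta)+U(m-\theta)+\eps'=Z(m-\theta)+\eps'$, and so:
\[
L(\theta)+\eps^2\geq L(\theta-\eps)+\eps\,\lambda_-\varphi\big(Z(m-\theta)+\eps'\big).
\]
Divide by $\eps$ and let $\eps\to0$, at a point where $U$ and $L$ are
differentiable.
\end{proof}

The functions $\varphi(Z(\theta))$ and $\varphi(Z(m-\theta))$ have the same
integral over $[0,m]$. Integrating~\eqref{eq:diff}, we obtain:
\begin{equation}\label{eq:sandwich}
\lambda_-\int_0^m\varphi(Z)\leq y_-\leq y_+\leq\lambda_+\int_0^m\varphi(Z).
\end{equation}
If $\lambda_-=\lambda_+$, then $y_-=y_+$, and the only orbit is the constant one.
This proves Theorem~\ref{th:range}~\ref{r:3}. We also get Point~\ref{r:4}, except
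for the strictness of the inequality.

\subsection{The case of equality}

\begin{proof}[Proof of Theorem~\ref{th:range}~\ref{r:4}]
By Point~\ref{r:1}, $0<y_-\leq y_+<1$. Suppose that
$y_+/y_-=\lambda_+/\lambda_-$. The outer inequalities in~\eqref{eq:sandwich} are
then equalities. So $U$ and $L$ are of class $\mathcal C^1$, and equality holds
everywhere in~\eqref{eq:diff}. It follows that:
\[
Z'=(\lambda_+-\lambda_-)\,\varphi(Z),\qquad Z(0)=y_-,\qquad Z(m)=y_+ .
\]
Thus $Z$ takes its values in $[y_-,y_+]$ and is strictly increasing. Therefore
$L'$ is strictly increasing.

Call a cohort \emph{maximal} if $X_0=U(\theta_0)$, and \emph{minimal} if
$X_0=L(\theta_0)$. We claim that for a.e.\ $r$ such that $f(r)>0$:
\begin{enumerate}[(a)]
\item if the cohort is maximal, then its complement at time $-r$ is minimal;
\item if the cohort is minimal, then $w(-r)=L'(\theta_r)$.
\end{enumerate}

For (a), consider the Lipschitz function $D(r)=U(\theta_r)-X_r\geq0$, which
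vanishes at $0$. By~\eqref{eq:compl}, $y(-r)\geq Z(\theta_r)-D(r)$. So, for a.e.\
$r$:
\[
D'(r)=f(r)\big[w(-r)-\lambda_+\varphi(Z(\theta_r))\big]\leq K\lambda_+D(r).
\]
Hence $D=0$. For a.e.\ $r$ with $f(r)>0$, we get
$\lambda_+\varphi(Z(\theta_r))=w(-r)\leq\lambda_+\varphi(y(-r))$. As $\varphi$ is
strictly decreasing on $[0,1]$, this gives $y(-r)\leq Z(\theta_r)$, that is,
$y(-r)-X_r\leq L(m-\theta_r)$. So the complement is minimal.

For (b), put $D(r)=X_r-L(\theta_r)\geq0$. This time
$y(-r)\leq Z(m-\theta_r)+D(r)$, and:
\[
D'(r)=f(r)\big[\lambda_-\varphi(Z(m-\theta_r))-w(-r)\big]\leq K\lambda_-D(r).
\]
Again $D=0$, and the bracket vanishes a.e.\ on $\{f>0\}$. The claim is proved.

Take now an orbit with $y(0)=y_+$. Together with $f=P$, it forms a maximal
cohort. By (a), there are $0<r_1<r_2$ with $P(r_2)>0$ such that the complements
$P-P(r_i+\cdot)$ at the times $-r_i$ are both minimal. We apply (b) to each of
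them. For $i=1,2$ and a.e.\ $s>r_i$ such that $P(s-r_i)>P(s)$, we get:
\begin{equation}\label{eq:two}
w(-s)=L'\left(\int_{s-r_i}^sP\right).
\end{equation}
The set of $s>r_2$ such that $P(s-r_1)>P(s)$ has positive measure, because:
\[
\int_{r_2}^\infty\big(P(s-r_1)-P(s)\big)\,\rd s=\int_{r_2-r_1}^{r_2}P>0 .
\]
On this set we also have $P(s-r_2)>P(s)$. So it contains a point $s$
where~\eqref{eq:two} holds for both values of $i$. The two arguments of $L'$
differ by $\int_{s-r_2}^{s-r_1}P\geq(r_2-r_1)P(s-r_1)>0$. This is impossible, as
$L'$ is strictly increasing.
\end{proof}

\section{Convergence, attraction domains and stability}\label{sec:conv}

Let Assumptions~\ref{as:1} and~\ref{as:2} hold, and let $u$ solve~\eqref{eq:sis}.
Put $\uu(x)=\liminf_{t\to\infty}u(t,x)$ and $\ou(x)=\limsup_{t\to\infty}u(t,x)$.

\begin{lem}[Upper and lower limits]\label{lem:fluct}
At every point of $\Omega$, we have $\ou<1$ and:
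\begin{enumerate}[(i)]
\item\label{f:pos} if $T\uu>0$, then $\uu>0$;
\item\label{f:sub} if $\ou>0$, then $\gamma\ou<T\ou$;
\item\label{f:eq} if $T\uu=T\ou$, then $\uu=\ou$ and
$\gamma\ou=\varphi(\ou)\,T\ou$;
\item\label{f:strict} if $0<T\uu<T\ou$, then $\ou\,T\uu<\uu\,T\ou$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x$. The function $u(\cdot,x)$ solves~\eqref{eq:scalar} with
$\lambda(t)=Tu(t)(x)$. By Fatou's lemma, Lemma~\ref{lem:asym} applies with
$\lambda_-=T\uu(x)$ and $\lambda_+=T\ou(x)$. We conclude by
Theorem~\ref{th:range}.
\end{proof}

Point~\ref{f:strict} says nothing where $T\uu=0$. So we need a lower bound, which
is proved in Section~\ref{sec:persist}.

\begin{prop}[Persistence]\label{prop:persist}
Every supercritical atom included in $\cf(\supp h(0))$ is included in
$\supp\uu$.
\end{prop}

\begin{lem}[The two limits coincide]\label{lem:rigid}
Let $\uu\leq\ou$ be any two elements of $\Delta$ which satisfy
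Points~\ref{f:pos}--\ref{f:strict} of Lemma~\ref{lem:fluct}. Let $F$ be an
invariant set containing $\supp\ou$, and assume that $\supp\uu$ contains all the
supercritical atoms included in $F$. Then $\uu=\ou$ everywhere, and this function
is $g_F^*$.
\end{lem}

\begin{proof}
Put $E=\supp\uu$. We first show that $\supp\ou=E$. The set $E$ is invariant by
Point~\ref{f:pos}. So $G=F\setminus E$ is admissible. It contains no
supercritical atom, and thus $R_0(G)\leq1$ by
Proposition~\ref{prop:known}~\ref{k:schwartz}. Let $v=\gamma\ou\un_G$. On the
support of $v$, the invariance of $E$ and Point~\ref{f:sub} give:
\[
T_{1/\gamma}v=T(\ou\un_G)=T\ou>v .
\]
If $v$ were non-zero, Proposition~\ref{prop:known}~\ref{k:cw} would give
$R_0(G)>1$. So $\supp\ou=E$.

Next we show that $z=\ou-\uu$ vanishes a.e. Suppose not, so that $\mu(E)>0$. Put
$\psi=\gamma\ou/T\ou$ on $E$ and $\psi=0$ elsewhere. We have $0\leq\psi\leq1$ by
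Point~\ref{f:sub}, so the operator $S:f\mapsto\psi\,T_{1/\gamma}f$ is positive and
compact. Since $S(\gamma\ou)=\gamma\ou$, we have $\rho(S_E)=1$.

Consider a point of $E$ where $z>0$. There $T\ou>0$, and thus $T\uu>0$ because
$\uu$ and $\ou$ have the same support. Moreover $T\uu<T\ou$ by Point~\ref{f:eq}.
Point~\ref{f:strict} then reads $\psi\,T\uu<\gamma\uu$. Therefore:
\[
S(\gamma z)=\gamma\ou-\psi\,T\uu>\gamma z\qquad\text{a.e.\ on }\supp z .
\]
By Proposition~\ref{prop:known}~\ref{k:cw},
$\rho(S_E)\geq\rho(S_{\supp z})>1$. This is a contradiction.

Hence $T\uu=T\ou$ everywhere. By Point~\ref{f:eq}, $\uu=\ou$ everywhere, and this
function is an equilibrium. The supercritical atoms in its support are exactly
those included in $F$. So it equals $g_F^*$ by
Proposition~\ref{prop:known}~\ref{k:equi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:exist} and~\ref{lem:fluct} and
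Proposition~\ref{prop:persist}, we can apply Lemma~\ref{lem:rigid} with
$F=\cf(\supp h(0))$. This gives the pointwise convergence. The convergence in
$L^p$ follows by domination, and it implies the uniform convergence of $Tu(t)$.
\end{proof}

Theorem~\ref{th:stab} follows from the same lemmas, applied to a sequence of
solutions. The details are in Section~\ref{sec:stab}.

\section{SIS model with seasonal transmission}

\subsection{Uniqueness for the Cooke--Kaplan equation}

If $y$ solves~\eqref{eq:ck} and $w=\beta y(1-y)$, then $(y,w)$ is an orbit for
$\lambda_-=0$ and $\lambda_+=\max\beta$. So $\sup y<1$ by
Theorem~\ref{th:range}~\ref{r:1}. Let $\Pi$ be the law of the infectious period.
Since $y(t)=\int\Pi(\rd\tau)\int_{t-\tau}^tw$, the function $y$ is of class
$\mathcal C^1$, with:
\begin{equation}\label{eq:y'}
y'(t)=w(t)-\int w(t-\tau)\,\Pi(\rd\tau).
\end{equation}
We compare two solutions through the odds of all their cohorts. We write
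$\logit z=\log(z/(1-z))$.

\begin{lem}[An inequality on odds]\label{lem:odds}
Let $d>0$. For $i=1,2$, let $X_i>0$ and $C_i>0$ satisfy $y_i=X_i+C_i<1$. Assume:
\[
\logit X_1-\logit X_2=d,\qquad
\logit y_1-\logit y_2\leq d,\qquad
\logit C_2-\logit C_1\leq d .
\]
Then:
\[
\frac{y_1(1-y_1)}{X_1(1-X_1)}<\frac{y_2(1-y_2)}{X_2(1-X_2)} .
\]
\end{lem}

\begin{proof}
Put $R=\e^d$ and $(X,C,S)=(X_1,C_1,1-y_1)$. Define positive numbers
$\alpha,\chi,\sigma,\iota$ by $X_2=\alpha X$, $C_2=\alpha\chi C$,
$1-y_2=\alpha\sigma S$ and $y_2=\alpha\iota y_1$. Thus
$\iota=(X+\chi C)/(X+C)$. The first hypothesis means that
$1-X_2=\alpha R(1-X)$, so the conclusion is equivalent to $\iota\sigma>R$. The
three hypotheses can be written:
\[
C(\chi-R)=S(R-\sigma),\qquad \sigma\leq R\iota,\qquad
(\chi-R)(X+S)\leq RS(\sigma-1).
\]
If $\sigma>R$, the second relation gives $\iota>1$, and we are done. If
$\sigma\leq R$, the first relation gives $\chi\geq R$. Combined with the third, it
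gives $(R-\sigma)(X+S)\leq RC(\sigma-1)$. Hence
$(R-\sigma)X<RC(\sigma-1)$: for $\sigma<R$ this holds because $S>0$, and for
$\sigma=R$ because $R>1$. Therefore
$R(X+C)<\sigma(X+RC)\leq\sigma(X+\chi C)$, that is, $\iota\sigma>R$.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
Equation~\eqref{eq:ck} has at most one solution with $\inf y>0$.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1/2)$, and let $\mathcal Y$ be the set of solutions with values in
$[\eps,1-\eps]$. We assume that it is non-empty, and show that it is a singleton.
It is invariant under integer shifts. By~\eqref{eq:y'}, it is compact for the
locally uniform convergence.

Given $y_1,y_2\in\mathcal Y$, a time $t$ and a non-null function $f$ with
$0\leq f\leq P$, put $w_i=\beta y_i(1-y_i)$ and
$X_i=\int_0^\infty f(s)w_i(t-s)\,\rd s\in(0,1-\eps]$. Let $d$ be the supremum of
$\logit X_1-\logit X_2$ over all $(y_1,y_2,t,f)$. It is finite, because
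$w_1/w_2$ is uniformly bounded. Taking $f=P$ gives
$|\logit y_1-\logit y_2|\leq d$. So it is enough to rule out $d>0$.

Suppose that $d>0$. We first show that the supremum is attained. Along a
maximizing sequence, we may assume that $t\in[0,1]$, that $t,y_1,y_2$ converge,
and that $f$, which is dominated by $P$, converges weakly in $L^1$. Then $X_1$ and
$X_2$ converge to the values given by the limits. It remains to see that the limit
of $f$ is non-null. The derivative of $\log(y(1-y))$ with respect to $\logit y$ is
$1-2y$. So we always have $\log(w_1/w_2)\leq(1-2\eps)d$, and hence
$\log(X_1/X_2)\leq(1-2\eps)d$. If the limit of $f$ were null, $X_1$ and $X_2$ would
tend to $0$, and we would get $d\leq(1-2\eps)d$.

Let then $(y_1,y_2,t,f)$ be a maximizer. Replacing $(t,f)$ by
$(t-r_0,f(r_0+\cdot))$ for a suitable $r_0\geq0$, we may assume that
$\int_0^rf>0$ for all $r>0$. For small $r\geq0$, put:
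\[
X_i(r)=\int_r^\infty f(s)w_i(t-s)\,\rd s,\qquad
\Gamma_i(r)=\frac{y_i(t-r)\,(1-y_i(t-r))}{X_i(r)\,(1-X_i(r))} .
\]
The numbers $X_i(r)$ are those associated with $(t-r,f(r+\cdot))$. Thus:
\[
d\geq\logit X_1(r)-\logit X_2(r)
=d+\int_0^rf(s)\,\beta(t-s)\,\big(\Gamma_2(s)-\Gamma_1(s)\big)\,\rd s .
\]
We reach a contradiction by showing that $\Gamma_1(r)<\Gamma_2(r)$ for all small
$r>0$.

If $P-f$ is non-null, the positive numbers $C_i=y_i(t)-X_i(0)$ are those
associated with $(t,P-f)$. Lemma~\ref{lem:odds} applies and gives
$\Gamma_1(0)<\Gamma_2(0)$. We conclude by continuity.

If $f=P$ a.e., then $X_i(0)=y_i(t)$ and $y_1(t)>y_2(t)$. Put:
\[
c_i=\frac{\int w_i(t-\tau)\,\Pi(\rd\tau)}{y_i(t)(1-y_i(t))}>0 .
\]
By~\eqref{eq:y'}, $(\logit y_i)'(t)=\beta(t)-c_i$. As $\logit y_1-\logit y_2$ is
maximal at $t$, we get $c_1=c_2$. Since $X_i(r)=y_i(t)-rw_i(t)+o(r)$,
Equation~\eqref{eq:y'} also gives $\Gamma_i(r)=1+(1-2y_i(t))\,c_i\,r+o(r)$. Hence
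$\Gamma_2(r)-\Gamma_1(r)=2c_1(y_1(t)-y_2(t))\,r+o(r)$, which is positive for small
$r>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ck}}

Fix $\ell>0$ with $P(\ell)>0$. The operator $\mathcal L$ is positive, it is compact
by Ascoli's theorem, and $\mathcal L\un\geq m\min\beta>0$. So
$R_0^{\rm per}>0$, and the Krein--Rutman theorem gives a non-zero periodic
$v\geq0$ with $\mathcal Lv=R_0^{\rm per}v$. If $v$ vanishes at $t$, it vanishes on
$[t-\ell,t]$, and then everywhere. Hence $v>0$.

The function $\tilde u=u-h$ is Lipschitz, see Section~\ref{sec:exist}. So the
integer shifts $u(n+\cdot)$ have locally uniformly convergent subsequences as
$n\to\infty$, and every limit solves~\eqref{eq:ck}.

Assume $R_0^{\rm per}\leq1$. Let $y$ solve~\eqref{eq:ck}, and put $M=\sup(y/v)$.
We have $y(1-y)\leq M'v$, where $M'=\max_{0\leq z\leq M}z(1-z\min v)$. Applying
$\mathcal L$ gives $M\leq M'$, which forces $M=0$. This proves Point (i).

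Assume $R_0^{\rm per}>1$ and $h(0)>0$. We show that $\liminf u>0$. By
Lemma~\ref{lem:asym} and Theorem~\ref{th:range}~\ref{r:1}, we have $\limsup u<1$.

First, $u$ does not vanish identically near infinity. Otherwise, let $\tau>0$ be
minimal such that $u=0$ on $[\tau,\infty)$. Then $u(\tau-)<1$ by
Assumption~\ref{as:2}. So $u(1-u)$ has a positive integral over every interval
$[\tau-\eps,\tau]$, and~\eqref{eq:season} gives $u(\tau)>0$, which is absurd. It
follows that $\tilde u$ is positive at arbitrarily large times.

Next, since $\limsup u<1$, there are $c>0$ and $t_1$ such that
$\tilde u(t)\geq c\int_{t-\ell}^t\tilde u$ for $t\geq t_1$. Choose $\eta>0$ and
$H>0$ such that, for all $t$:
\begin{equation}\label{eq:trunc}
(1-2\eta)\int_{t-H}^tP(t-s)\beta(s)v(s)\,\rd s>v(t).
\end{equation}
A positive lower bound for $\tilde u$ at a time $t\geq t_1$ gives one on a short
interval after $t$, by the Lipschitz property. The integral inequality extends it
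to $[t,t+\ell]$, and by iteration to $[t,t+H]$. The constants do not depend on
$t$. So $\tilde u$ is eventually positive, and there is $\eta'>0$ such that, for
$t\geq t_1$:
\begin{equation}\label{eq:harnack}
\tilde u(t)\geq\eta\quad\Longrightarrow\quad\tilde u\geq\eta'\ \text{ on }[t,t+H].
\end{equation}
Choose $t_2\geq t_1$ with $h(t_2)\leq\eta$ and $\tilde u>0$ on $[t_2,\infty)$.
Choose $\delta>0$ with $\delta v<\eta'$ everywhere and $\delta v<\tilde u$ on
$[t_2,t_2+H]$. Suppose that there is a first time $t>t_2+H$ at which
$\tilde u(t)=\delta v(t)$. By~\eqref{eq:harnack}, $\tilde u<\eta$ on $[t-H,t]$. So
$\delta v\leq u\leq2\eta$ on this interval, and~\eqref{eq:trunc} gives
$\tilde u(t)>\delta v(t)$. This contradiction shows that $\liminf u>0$.

Every limit of the shifts $u(n+\cdot)$ is thus a solution of~\eqref{eq:ck} with
positive infimum. In particular such a solution $y$ exists. It is unique by
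Proposition~\ref{prop:unique}. Hence $y(1+\cdot)=y$, and $u(n+\cdot)\to y$ locally
uniformly. This proves Point (ii). \qed

\subsection{Proof of Proposition~\ref{prop:chaos}}

Take two groups, with $P=\un_{[0,5)}$ and $\varphi(u)=1-u$. The transmission is
$8$-periodic. The force of infection on group $2$ is $12\,u_1(t)$ for
$t\in[0,1]\cup[2,3]$ modulo $8$. The force of infection on group $1$ is
$12\,u_2(t)$ for $t\in[6,7]$ modulo $8$. Both vanish at all other times.

Let $z\in[0,1]$. Take $h_2=0$, and let $h_1$ be continuous, non-increasing, equal
to $z$ on $[0,3]$ and to $0$ on $[4,\infty)$. A fraction $1-\e^{-12z}$ of group
$2$ is infected during $[0,1]$, and recovers during $[5,6]$. A further fraction
$\e^{-12z}(1-\e^{-12z})$ is infected during $[2,3]$, and recovers during $[7,8]$.
Only the latter is infectious during $[6,7]$. So the fraction of group $1$ infected
during $[6,7]$ is:
\[
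G(z)=1-\exp\big(-12\,\e^{-12z}(1-\e^{-12z})\big).
\]
These individuals recover during $[11,12]$. At time $8$ we are thus in the initial
situation, with $G(z)$ in place of $z$. By induction, $u_1(8n)=G^n(z)$.

Put $c=(\log2)/12$. We have $G(0)=0$ and $G(c)=1-\e^{-3}>0.95$. So there is
$a\in(0,c)$ with $G(a)=c$. Since $G(z)\leq144z$, we have
$a\geq c/144>4\cdot10^{-4}$. Since $G(z)\leq12\,\e^{-12z}$, we have
$G^3(a)\leq12\,\e^{-11.4}<2\cdot10^{-4}$. Hence:
\[
G^3(a)<a<G(a)<G^2(a).
\]
By \cite[Theorem~1]{LiY}, a continuous interval map with such a point has periodic
points of all periods and an uncountable scrambled set. \qed

\section{Existence and support of the solution}\label{sec:exist}

We prove Lemma~\ref{lem:exist}. In~\eqref{eq:sis}, replace $Tu$ by
$T(\min(u^+,1))$. The incidence is then a bounded nonnegative Lipschitz function
of $u$ for the supremum norm. Picard's iteration gives a unique measurable
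solution which is bounded on bounded time intervals, and it is nonnegative.

Fix $x$. As $h$ and $P$ are non-increasing, we have $u(t)\leq u(r)+\int_r^tb$ for
$r\leq t$. Let $s$ be the supremum of the times $r\leq t$ with $u(r)\leq1$. Then
$b=0$ on $(s,t]$. Letting $r\to s$ along such times gives $u(t)\leq1$. So the
truncation is inactive, which proves existence and uniqueness.

Between the times $t$ and $t+r$, the function $u-h$ increases by at most
$\Lambda r$. It decreases by at most
$\Lambda\int_0^\infty(P(s)-P(s+r))\,\rd s\leq\Lambda r$. These arguments also apply
to the time-dependent equation~\eqref{eq:season}.

Finally, let $F=\cf(\supp h(0))$. Almost every $x\notin F$ satisfies $h(0,x)=0$ and
$T\un_F(x)=0$, and hence $u(t,x)\leq\int_0^tT(\un_{F^c}u(s))(x)\,\rd s$. By
induction, $u(t,x)\leq(\Lambda t)^n/n!$ for all these $x$ and all $n$. So
$u(\cdot,x)=0$. \qed

\section{Proof of Proposition~\ref{prop:persist}}\label{sec:persist}

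Let $A\subset\cf(\supp h(0))$ be a supercritical atom.

\subsection{No extinction in finite time}\label{sec:p1}

We show that for a.e.\ $x\in A$:
\begin{equation}\label{eq:alive}
\int_t^\infty b(s,x)\,\rd s>0\qquad\text{for all }t\geq0 .
\end{equation}
Put $W_t=\{x:\int_t^\infty u(s,x)\,\rd s>0\}$, so that $W_t=\bigcup_{t'>t}W_{t'}$.
By Fubini's theorem, $\int_t^\infty Tu(s)(x)\,\rd s>0$ if and only if
$T\un_{W_t}(x)>0$. For $0\leq\eps\leq t$, it also gives:
\begin{equation}\label{eq:fubini}
\int_t^\infty u(s,x)\,\rd s\geq
\int_\eps^\infty P(s,x)\,\rd s\ \int_{t-\eps}^\infty b(s,x)\,\rd s .
\end{equation}
If $x\notin W_t$, then $u(s,x)=0$ and $b(s,x)=Tu(s)(x)$ for all $s\geq t$. Taking
$\eps=0$ in~\eqref{eq:fubini}, we get $T\un_{W_t}(x)=0$. So $W_t$ is invariant, and
$A$ is either contained in it or disjoint from it.

The set $W_0$ contains $\supp h(0)$, and therefore $A$. Thus
$\tau=\sup\{t:A\subset W_t\}$ is positive. Suppose that it is finite. Then
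$A\cap W_\tau$ is null, and by~\eqref{eq:TA} we can choose $x\notin W_\tau$ with
$T\un_A(x)>0$. We have $u(\cdot,x)=0$ on $[\tau,\infty)$. The jumps of $u$ are those
of $h$, so $u(\tau-,x)<1$ by Assumption~\ref{as:2}. Hence, for small $\eps>0$,
$\varphi(u(\cdot,x))$ is positive on $[\tau-\eps,\infty)$. Since
$A\subset W_{\tau-\eps}$, we get $\int_{\tau-\eps}^\infty b(s,x)\,\rd s>0$.
Then~\eqref{eq:fubini} gives $x\in W_\tau$, which is a contradiction.

So $A\subset W_t$ for all $t$. Together with~\eqref{eq:TA} and $\ou<1$, this
proves~\eqref{eq:alive}.

\subsection{A test function}\label{sec:p2}

For $N\geq1$, put $A_N=A\cap\{m\leq N\}$ and $k_N=\min(k,N)\un_{A_N\times A_N}$. Let
$S_N$ be the operator on $L^p$ with kernel $k_N(x,x')m(x')$. It is compact, as
$k_N$ satisfies Assumption~\ref{as:1}. By H\"older's inequality, the norm of
$(T_{1/\gamma})_A-S_N$ is at most the $L^p$ norm of:
\[
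x\mapsto\big\|(k\un_{A\times A}-k_N)(x,\cdot)\,m\big\|_q .
\]
This tends to $0$ by dominated convergence. The spectral radius is continuous on
compact operators~\cite{Ne}, so we can fix $N$ with $\varrho=\rho(S_N)>1$. The
Krein--Rutman theorem gives a nonnegative eigenfunction of the adjoint of $S_N$.
Writing it as $mv$, we have:
\[
\int_\Omega v(x)m(x)k_N(x,x')\,\mu(\rd x)=\varrho\,v(x').
\]
So $v$ is bounded and vanishes outside $A_N$. Let $B=\{v>\eps\}$. Restricting the
integral to $B$ lowers it by at most $\eps N^2\mu(0<v\leq\eps)=o(\eps)$, whereas
$\varrho v>v+(\varrho-1)\eps$ on $B$. We can thus fix $\eps,\delta>0$ such that
$\mu(B)>0$ and:
\begin{equation}\label{eq:test}
\int_Bv(x)m(x)k_N(x,x')\,\mu(\rd x)\geq v(x')+2\delta\qquad\text{for }x'\in B .
\end{equation}

\subsection{Persistence on average}\label{sec:p3}

We show that $I(t)=\int_Bu(t)\,\rd\mu$ has a positive lower limit. For $H>0$, put:
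\[
P_H=P\un_{[0,H)},\qquad Q_H(s)=\int_s^\infty P_H,\qquad m_H=Q_H(0),\qquad
e_H=\int_B(m-m_H)\,\rd\mu .
\]
Fix $\eta>0$ with $N^2K\|v\|_\infty\eta\leq\delta$. Then fix $H$ so large that
$N\|v\|_\infty e_H\leq\delta$ and $\Lambda e_H\leq\eta/4$. With $*$ the convolution
in time on $\R_+$, we set:
\[
u_H=P_H*b\leq u,\qquad V(t)=\int_Bv\,(Q_H*b)(t)\,\rd\mu .
\]
The function $V$ is Lipschitz, and $V'=\int_Bv\,(m_Hb-u_H)\,\rd\mu$ a.e. Therefore:
\[
V'(t)\geq\int_Bu(t,x')\left[\int_Bv(x)\,m_H(x)\,\varphi(u(t,x))\,k_N(x,x')\,
\mu(\rd x)-v(x')\right]\mu(\rd x').
\]
On $B$, we have $m_H\varphi(u)\geq m-(m-m_H)-NKu$. By~\eqref{eq:test}, the bracket
is at least $2\delta-N\|v\|_\infty(e_H+NKI(t))$. So $V'\geq0$ a.e.\ on the set of
times where $I\leq\eta$.

By~\eqref{eq:alive}, $V$ is positive at arbitrarily large times. Choose $t_0$ such
that:
\begin{equation}\label{eq:t0}
V(t_0)>0\qquad\text{and}\qquad\int_Bh(t_0)\,\rd\mu\leq\eta/4 .
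\end{equation}
Let $t\geq t_0$ satisfy $I(t)>\eta$. Since $u\leq h+u_H+\Lambda(m-m_H)$, we have
$\int_Bu_H(t)\,\rd\mu\geq\eta/2$. Moreover:
\[
(Q_H*b)(t)=\int_0^\infty\rd r\int_0^tP_H(s+r)\,b(t-s)\,\rd s
\geq\int_0^\infty\big(u_H(t)-\Lambda r\big)^+\,\rd r=\frac{u_H(t)^2}{2\Lambda} .
\]
The Cauchy--Schwarz inequality then gives $V(t)\geq c$, where
$c=\eps\eta^2/(8\Lambda\mu(B))$.

Thus, after $t_0$, we have $V'\geq0$ a.e.\ on $\{V<c\}$. As $Q_H\leq HP_H$, we
conclude that:
\begin{equation}\label{eq:mean}
H\|v\|_\infty\,I(t)\geq V(t)\geq\min(c,V(t_0))>0\qquad\text{for all }t\geq t_0 .
\end{equation}

\subsection{Pointwise persistence}\label{sec:p4}

Let $I_0>0$ be the lower limit of $I$. Let $x_0$ satisfy $T\un_A(x_0)>0$, and choose
$t_n\to\infty$ with $u(t_n,x_0)\to\uu(x_0)$. Along a subsequence, $u(t_n+\cdot)$
converges weakly in $L^2([-1,0]\times\Omega)$ to a function $\hat u$ with values in
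$[0,1]$. The sequence is uniformly bounded, so it also converges against integrable
functions. For all $x$ and all $s\in[-1,0]$, Equation~\eqref{eq:sis} then gives:
\begin{equation}\label{eq:J}
\liminf_{n\to\infty}u(t_n+s,x)\geq J(s,x)
:=\varphi(\ou(x))\int_{-1}^sP(s-r,x)\,T\hat u(r)(x)\,\rd r .
\end{equation}
The function $J$ is continuous in $s$, and $\hat u\geq J$ a.e.\ by Fatou's lemma.

For $r\in(0,1]$, the set $\{x:\int_{-r}^0\hat u(s,x)\,\rd s>0\}$ meets $B$ in a set
of measure at least $I_0$. Indeed $\hat u\leq1$, and the integral of $\hat u$ over
$[-r,0]\times B$ is at least $rI_0$. These sets shrink as $r$ decreases, so their
intersection $W$ satisfies $\mu(W\cap B)\geq I_0$.

If $T\un_W(x)>0$, then $J(0,x)>0$, because $\ou(x)<1$ and $P(\cdot,x)$ is positive
near $0$. So $J(\cdot,x)$ is positive near $0$, and almost every such $x$ belongs to
$W$. This means that $W$ is invariant. As it meets the atom $A$, it contains $A$.
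Hence $T\un_W(x_0)>0$, and~\eqref{eq:J} gives $\uu(x_0)\geq J(0,x_0)>0$.
By~\eqref{eq:TA}, this applies to a.e.\ $x_0\in A$. \qed

\section{Proof of Theorem~\ref{th:stab}}\label{sec:stab}

Suppose that the theorem fails. There are then solutions $u_j$, with initial
conditions $h_j$, and times $t_j$ such that:
\[
\sup_{t\geq0}\|h_j(t)-h_{g^*}(t)\|_p\to0
\qquad\text{and}\qquad
\inf_j\|u_j(t_j)-g^*\|_p>0 .
\]
The map $f\mapsto\varphi(f)Tf$ is Lipschitz on $\Delta$ for the $L^p$ norm. By
Gr\"onwall's inequality, $u_j\to g^*$ and $b_j\to\gamma g^*$ in $L^p$, uniformly on
bounded time intervals. In particular $t_j\to\infty$.

Along a subsequence, $h_j(n,x)\to h_{g^*}(n,x)$ for all integers $n$ and all $x$
outside a null set. We put $h_j=0$ on this set, which does not change $u_j$
elsewhere. Since $h_j$ is non-increasing in time, $h_j(t,x)\to0$ as
$\min(j,t)\to\infty$, for every $x$.

Let now $\uu$ and $\ou$ be the lower and upper limits of $u_j(t)$ as
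$\min(j,t)\to\infty$. The proof of Lemma~\ref{lem:asym} and
Section~\ref{sec:p4} only use limits of the shifts $u(t_n+\cdot)$. They apply
unchanged to shifts $u_{j_n}(s_n+\cdot)$ with $j_n,s_n\to\infty$. In particular,
$\uu$ and $\ou$ satisfy the conclusions of Lemma~\ref{lem:fluct}.

Let $A$ be any supercritical atom. The objects $B,v,\eta,H,c$ of
Sections~\ref{sec:p2} and~\ref{sec:p3} do not depend on the solution. Choose
$t_0>0$ with $\int_Bh_{g^*}(t_0)\,\rd\mu<\eta/4$. Since $g^*>0$ on $A$, the
functions $V_j$ associated with $u_j$ satisfy:
\[
\lim_{j\to\infty}V_j(t_0)=\int_Bv\,\gamma g^*\left(\int_0^{t_0}Q_H\right)\rd\mu>0 .
\]
So~\eqref{eq:t0} holds for large $j$, and the bound~\eqref{eq:mean} is uniform in
these $j$. Section~\ref{sec:p4} then gives $A\subset\supp\uu$.

Lemma~\ref{lem:rigid} with $F=\Omega$ yields $\uu=\ou=g^*$. Hence $u_j(t_j)\to g^*$
pointwise, and thus in $L^p$. This is a contradiction. \qed

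\end{document}
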